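# A short proof of North's theorem on identity types in Cauchy complete categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** North proved that, in a Cauchy complete category, Σ-types, functorial identity types and Π-types pass from a class of display maps to the right class of the weak factorization system that it generates. We give a short proof from the definitions. Identity types are obtained by factoring the diagonal, and any such factorization works. Π-types are obtained by pulling back along a retraction. The same proof covers identity types that are not functorial.

## 1. Definitions and statement

We use the definitions of [N19]. Categories are locally small, after enlarging the universe if necessary. A category is *Cauchy complete* if every idempotent splits.

A *display map category* $(\mathcal C,\mathcal D)$ is a category with a terminal object $1$ and a class $\mathcal D$ of *display maps*. The class $\mathcal D$ contains all isomorphisms and all maps to a terminal object. Pullbacks of display maps exist and are display maps. Put

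$$\mathcal L={}^{\boxslash}\mathcal D,\qquad \mathcal R=\mathcal L^{\boxslash}.$$

Thus $\mathcal L$ consists of the maps with the left lifting property against $\mathcal D$, and $\mathcal R$ consists of the maps with the right lifting property against $\mathcal L$. North writes $\overline{\mathcal D}$ for $\mathcal R$.

If $r:X\to P$ is a section of $p:P\to X$, its pullback along $\alpha:A\to X$ is

$$\alpha^*r=(1_A,r\alpha):A\to A\times_XP .$$

The type formers are defined as follows.

* $(\mathcal C,\mathcal D)$ *models Σ-types* if $\mathcal D$ is closed under composition.

* It *models Π-types* if for all $g:W\to X$ and $f:X\to Y$ in $\mathcal D$, the presheaf $y\mapsto \mathcal C/X(f^*y,g)$ on $\mathcal C/Y$ is represented by a display map $\Pi_fg$.

* Given Σ-types, it *models Id-types* if each $f:X\to Y$ in $\mathcal D$ has an *Id-type*. This is a factorization of the diagonal
$$X\xrightarrow{\ r_f\ }\mathrm{Id}(f)\xrightarrow{\ \epsilon_f=(\epsilon_0,\epsilon_1)\ }X\times_YX$$
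with $\epsilon_f\in\mathcal D$ that satisfies *path induction*: for $k=0,1$, every pullback $\alpha^*r_f$ of $r_f$, regarded as a section of $\epsilon_k$, lies in ${}^{\boxslash}\mathcal D$.

Let $\mathcal D/Y$ be the full subcategory of $\mathcal C/Y$ on the display maps. The Id-types are *functorial over $Y$* if $f\mapsto\mathrm{Id}(f)$ extends to a functor on $\mathcal D/Y$ for which $r_f$ and $\epsilon_f$ are natural. They are *functorial* if this holds for every $Y$.

**Theorem.** *Let $\mathcal C$ be Cauchy complete, and let $(\mathcal C,\mathcal D)$ be a display map category that models Σ-types and Id-types.*

(a) *$(\mathcal C,\mathcal R)$ is a display map category that models Σ-types.*

(b) *If $(\mathcal C,\mathcal D)$ models Π-types, so does $(\mathcal C,\mathcal R)$.*

(c) *$(\mathcal C,\mathcal R)$ models Id-types. In fact, for $f\in\mathcal R$, every factorization of the diagonal of $f$ as an $\mathcal L$-map followed by an $\mathcal R$-map is an Id-type of $f$.*

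(d) *If the Id-types of $(\mathcal C,\mathcal D)$ are functorial, or merely functorial over $1$, then $(\mathcal C,\mathcal R)$ models functorial Id-types.*

Parts (a), (b) and (d) contain North's main theorem [N19, Theorem 5.12].

## 2. Previous work and what is new

The simplest earlier proof I know is that of [N19, §§4–5], which streamlines a chapter of North's thesis [N17]. Its treatment of Id-types needs functoriality. For the non-functorial case, [N19, §7] refers to [N17, Proposition 2.5.9] and to results to be developed in the sequel [N19b], which works with finitely complete categories. Moss [M18] studies type formers in the related construction that freely splits the idempotents of a model. I have not examined the proofs in the two theses, and the comparison below is with [N19].

The new contribution is the proof of (b), (c) and (d).

| | Proof in [N19] | Proof here |
|---|---|---|
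| Π-types | Solve three lifting problems, build maps between iterated fibre products of Id-types, and evaluate a fivefold composite | Pull back along a retraction |
| Constructing Id-types | Present each map as a retract, split the induced idempotent on an Id-type, and extend the splitting to diagrams | Factor the diagonal |
| Path induction | A retract diagram for that construction, using functoriality | One lift and one retract, for any factorization |
| Functoriality | Must be carried through the chosen splittings (left implicit) | Compose two functors |
| Non-functorial Id-types | Deferred to other work | Included |

Lemmas 1 and 2 below are standard, and North also uses them, in the same way for (a). Lemma 1 is the mapping path factorization [GG08, E14] followed by the usual retract argument. Lemma 2 is essentially [B94, Lemma 6.5.6].

The argument for (b) adapts a retract argument familiar from categories of retracts in the λ-calculus, studied by Scott and Taylor; see Hyland [H17, Theorem 3.11].

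Lemma 3 uses the known idea that $\mathcal L$-maps are strong deformation retracts, and hence retracts of mapping path inclusions [GG08; J17, Proposition 3.4.12]. Shulman [S15, Lemma 2.4] uses this idea for base change of $\mathcal L$-maps between display maps. His proof also uses path concatenation and the stability of $\mathcal L$ under pullback along $\mathcal D$. We need base change only for sections of $\mathcal R$-maps, and this follows directly from path induction.

No result from these sources is assumed below.

## 3. Proof

We write maps between fibre products using generalized elements.

We use three formal properties of lifting.

* $\mathcal D\subseteq\mathcal R$ and $\mathcal L\subseteq{}^{\boxslash}\mathcal R$, by definition. The first inclusion gives ${}^{\boxslash}\mathcal R\subseteq\mathcal L$, so ${}^{\boxslash}\mathcal R=\mathcal L$.
* $\mathcal R$ is closed under composition: lift against the two factors in turn.
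* $\mathcal L$ and $\mathcal R$ are closed under retracts: a lifting problem for a retract of a map gives one for the map, whose solution induces a solution of the original problem.

For a display map $d$ with domain $E$ and any map $t:A\to E$, path induction with $k=0$ says that

$$(1,r_dt):A\longrightarrow M_d(t):=\{(a,\gamma)\in A\times\mathrm{Id}(d)\mid ta=\epsilon_0\gamma\}\quad\text{lies in }\mathcal L. \tag{1}$$

### Two standard lemmas

**Lemma 1.** *Every $f:X\to Y$ factors as $\rho_f\lambda_f$ with $\lambda_f\in\mathcal L$ and $\rho_f\in\mathcal D$. If $f\in\mathcal R$, then $f$ is a retract of $\rho_f$ in $\mathcal C/Y$. If the Id-types are functorial over $1$, the factorization is functorial in commutative squares.*

*Proof.* Let $\lambda_f:X\to M$ be the map (1) for $d:Y\to1$ and $t=f$. Put $\rho_f(x,\gamma)=\epsilon_1\gamma$, so that $\rho_f\lambda_f=f$. The map $\rho_f$ is the composite

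$$M\xrightarrow{\ (x,\gamma)\mapsto(x,\epsilon_1\gamma)\ }X\times Y\longrightarrow Y .$$

The first factor is the pullback of $\epsilon_d$ along $f\times1_Y$, and the second is a pullback of $X\to1$. Hence $\rho_f\in\mathcal D$.

If $f\in\mathcal R$, lifting $\lambda_f$ against $f$ gives $s:M\to X$ with $s\lambda_f=1$ and $fs=\rho_f$.

In the functorial case, send a square $vf=f'u$ to the map $(x,\gamma)\mapsto(ux,\mathrm{Id}(v)\gamma)$. By naturality of $r$ and $\epsilon$, this map is well defined and commutes with $\lambda$ and $\rho$. The assignment preserves identities and composites because $\mathrm{Id}$ does. ∎

**Lemma 2.** *Let $d:E\to Y$ be a display map. Every retract $K$ of the presheaf $\mathcal C/Y(-,d)$ is represented by a map in $\mathcal R$.*

*Proof.* By the Yoneda lemma, the idempotent $\mathcal C/Y(-,d)\to K\to\mathcal C/Y(-,d)$ comes from an idempotent of $E$ over $Y$. Split the latter as $jq$, with $qj=1$. Since $djq=d$, the maps $j$ and $q$ make $dj$ a retract of $d$ over $Y$, so $dj\in\mathcal R$. The presheaves $K$ and $\mathcal C/Y(-,dj)$ split the same idempotent, so they are isomorphic. ∎

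### Proof of (a)

The class $\mathcal R$ contains $\mathcal D$ and is closed under composition, so only pullbacks need attention.

Let $f:X\to Y$ be in $\mathcal R$, and let $\alpha:A\to Y$. A pullback of $f$ along $\alpha$ is an object of $\mathcal C/A$ representing $b\mapsto\mathcal C/Y(\alpha b,f)$. By Lemma 1, this presheaf is a retract of

$$b\mapsto\mathcal C/Y(\alpha b,\rho_f)\cong\mathcal C/A(b,\alpha^*\rho_f).$$

By Lemma 2, the pullback exists and lies in $\mathcal R$. ∎

### Proof of (b)

Let $g:W\to X$ and $f:X\to Y$ be in $\mathcal R$. By Lemma 1, $g$ is a retract over $X$ of a display map $e$. Likewise, there are a display map $d:E\to Y$ and maps $X\xrightarrow{i}E\xrightarrow{s}X$ over $Y$ with $si=1$.

For $y:A\to Y$, the maps

$$X\times_YA\xrightarrow{\ i\times1\ }E\times_YA\xrightarrow{\ s\times1\ }X\times_YA$$

make $f^*y$ a retract of $s\circ d^*y$ in $\mathcal C/X$, naturally in $y$. Hence $\mathcal C/X(f^*y,g)$ is a retract, naturally in $y$, of

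$$\mathcal C/X(s\circ d^*y,\ e)\ \cong\ \mathcal C/E(d^*y,\ s^*e)\ \cong\ \mathcal C/Y\bigl(y,\ \Pi_d(s^*e)\bigr).$$

The first isomorphism is the universal property of the pullback $s^*e$. The second is that of the Π-type of the display maps $d$ and $s^*e$. By Lemma 2, the presheaf $y\mapsto\mathcal C/X(f^*y,g)$ is represented by a map in $\mathcal R$. ∎

### Path induction is automatic

**Lemma 3.** *Let $r:X\to P$ in $\mathcal L$ be a section of $p:P\to X$ in $\mathcal R$. Then $\alpha^*r\in\mathcal L$ for every $\alpha:A\to X$.*

*Proof.* By Lemma 1, there are a display map $d:E\to X$ and maps $P\xrightarrow{i}E\xrightarrow{s}P$ with $di=p$, $ps=d$ and $si=1$. Consider the square

$$\begin{array}{ccc}
X&\xrightarrow{\quad r_d\,i\,r\quad}&\mathrm{Id}(d)\\[2pt]
{\scriptstyle r}\big\downarrow&&\big\downarrow{\scriptstyle\epsilon_d}\\[2pt]
P&\xrightarrow{\quad(irp,\ i)\quad}&E\times_XE .
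\end{array}$$

The bottom map is defined because $dirp=p=di$, and both composites equal $(ir,ir)$. Since $r\in\mathcal L$ and $\epsilon_d\in\mathcal D$, there is a filler $h:P\to\mathrm{Id}(d)$. It satisfies

$$\epsilon_0h=irp,\qquad\epsilon_1h=i,\qquad hr=r_d\,ir .$$

The pullback $A\times_XP$ exists by (a). Define

$$A\times_XP\xrightarrow{\ \varphi\ }M_d(ir\alpha)\xrightarrow{\ \psi\ }A\times_XP,\qquad
\varphi(a,z)=(a,hz),\quad\psi(a,\gamma)=(a,s\epsilon_1\gamma).$$

These maps land in the stated fibre products because

$$\epsilon_0hz=irpz=ir\alpha a,\qquad ps\epsilon_1\gamma=d\epsilon_1\gamma=d\epsilon_0\gamma=dir\alpha a=\alpha a .$$

We have $\psi\varphi=1$, since $s\epsilon_1h=si=1$. So $\alpha^*r$ is a retract of

$$\varphi\circ\alpha^*r=(1,hr\alpha)=(1,r_d\,ir\alpha).$$

This map lies in $\mathcal L$ by (1) with $t=ir\alpha$. Hence $\alpha^*r\in\mathcal L$. ∎

### Proof of (c)

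Let $f:X\to Y$ be in $\mathcal R$. By (a), $X\times_YX$ exists and its projections $\pi_0,\pi_1$ lie in $\mathcal R$. Take any factorization of the diagonal

$$\Delta_f=\epsilon r:X\to X\times_YX,\qquad r\in\mathcal L,\quad\epsilon\in\mathcal R.$$

One exists by Lemma 1. For $k=0,1$, the map $r$ is a section of $\pi_k\epsilon\in\mathcal R$. By Lemma 3, every pullback of this section lies in $\mathcal L={}^{\boxslash}\mathcal R$. This is path induction for $(\mathcal C,\mathcal R)$. ∎

### Proof of (d)

In (c), choose the factorization $(\lambda_{\Delta_f},\rho_{\Delta_f})$. The assignment $f\mapsto\Delta_f$, $u\mapsto(u,u\times_Yu)$ is a functor from $\mathcal R/Y$ to the arrow category of $\mathcal C$. Its composite with the functorial factorization of Lemma 1 is the required functor. The resulting diagrams lie in $\mathcal R/Y$, because the middle object maps to $Y$ by $f\pi_0\rho_{\Delta_f}\in\mathcal R$, naturally in $f$. ∎

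## 4. Remarks

1. Cauchy completeness is used only in Lemma 2. Parts (c) and (d) need it only to supply pullbacks of $\mathcal R$-maps.

2. Only the case $k=0$ of path induction is used for $\mathcal D$, although both cases are obtained for $\mathcal R$.

3. The Id-types chosen in (d) need not agree on $\mathcal D$ with the given ones, and North's theorem does not ask for this. Her particular choice is nevertheless covered by (c). It is a retract of a factorization $(r_d,\epsilon_d)$ with $d\in\mathcal D$, so its two factors lie in $\mathcal L$ and $\mathcal R$.

## References

[B94] F. Borceux, *Handbook of Categorical Algebra 1*, Cambridge University Press, 1994.

[E14] J. Emmenegger, *A category-theoretic version of the identity type weak factorization system*, arXiv:1412.0153.

[GG08] N. Gambino and R. Garner, *The identity type weak factorisation system*, Theoret. Comput. Sci. 409 (2008), 94–109.

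[H17] J. M. E. Hyland, *Classical lambda calculus in modern dress*, Math. Structures Comput. Sci. 27 (2017). Numbering follows arXiv:1211.5762.

[J17] A. Joyal, *Notes on clans and tribes*, arXiv:1710.10238.

[M18] S. K. Moss, *The Dialectica Models of Type Theory*, PhD thesis, University of Cambridge, 2018.

[N17] P. R. North, *Type theoretic weak factorization systems*, PhD thesis, University of Cambridge, 2017.

[N19] P. R. North, *Identity types and weak factorization systems in Cauchy complete categories*, Math. Structures Comput. Sci. 29 (2019); arXiv:1901.03567.

[N19b] P. R. North, *Type-theoretic weak factorization systems*, arXiv:1906.00259.

[S15] M. Shulman, *Univalence for inverse diagrams and homotopy canonicity*, Math. Structures Comput. Sci. 25 (2015), 1203–1277.
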